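\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\Qb}{\overline{\mathbb Q}}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{An Optimal Form of the Generalized Gap Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\alpha$ and $\beta$ generate an extension of degree at most $d$ of a number field $k$, and let $\xi,\eta\in k$ approximate them with exponent $\mu$ at a place of $k$. For $k=\Q$, $\beta\in\Q(\alpha)$ and $\mu>d/2+1$, Mosunov proved that, above a computable height, either the heights of $\xi$ and $\eta$ are exponentially far apart, or one linear fractional transformation carries $\alpha$ to $\beta$ and $\xi$ to $\eta$. We show that the second alternative always holds, and that $\mu>d/2$ suffices when $d\geq 8$. In the whole range $\mu>\sqrt{2d}$ we show that $(\alpha,\beta)$ and $(\xi,\eta)$ lie on a common irreducible curve of explicitly bounded degree. Our lower bound for the heights is polynomial in the heights of $\alpha$ and $\beta$, and depends neither on $k$ nor on the place. In this uniform setting we prove that both exponents, $d/2$ and $\sqrt{2d}$, are best possible. As an application, a Thue inequality with Galois root field has at most $12$ large primitive solutions up to sign.
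\end{abstract}

\section{Introduction}

Good rational approximations to a real number repel one another. If two distinct fractions approximate $\alpha$ with exponent $\mu>2$, then the larger of their heights is at least a constant times the $(\mu-1)$-st power of the smaller one. This is the \emph{gap principle}. When $\alpha$ is algebraic of degree $d$, there is a constraint in the opposite direction, going back to Thue \cite{thue}: two approximations of large height cannot be too far apart. Dyson \cite{dyson} and Gelfond \cite{gelfond} obtained this \emph{Thue-Siegel principle} for $\mu>\sqrt{2d}$. Bombieri \cite{bombieri} and Bombieri and Mueller \cite{bombieri-mueller} gave explicit versions over number fields, for approximations to two elements of the same field.

Mosunov \cite[Theorems 1.1 and 1.2]{mosunov} extended the gap principle to this situation. Let $\alpha$ be a real or $p$-adic algebraic number of degree $d\geq3$, let $\beta\in\Q(\alpha)$ be irrational, and let $d/2+1<\mu<d$. Suppose that $\xi,\eta\in\Q$ approximate $\alpha,\beta$ with exponent $\mu$, and that their heights $H(\xi)\leq H(\eta)$ exceed a computable bound. He proved that either $H(\eta)\gg H(\xi)^{\mu-d/2}$, or some $M\in\PGL_2(\Q)$ satisfies $M(\alpha)=\beta$ and $M(\xi)=\eta$. In \cite{mosunov2} he raised the problem of extending the range to $\mu>\sqrt{2d}$. In this article we remove the first alternative, and we describe what happens in the whole of the larger range.

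Let $k$ be a number field and $v$ a place of $k$ above $p\leq\infty$. We regard algebraic numbers as elements of an algebraic closure of $k_v$, on which $|\ |$ extends the usual or the $p$-adic absolute value, and we put
$$
|x|_v=|x|^{\rho_v},\qquad \rho_v=[k_v:\Q_p]/[k:\Q].
$$
We write $H$ for the absolute Weil height and $h=\log H$. The height of a polynomial is the projective height of its coefficient vector. Given algebraic numbers $\alpha,\beta$ with $[k(\alpha,\beta):k]\leq d$ and a real number $C_0\geq1$, we study the solutions $\xi,\eta\in k$ of
\begin{equation}\label{eq:approx}
|\alpha-\xi|_v\leq\frac{C_0}{H(\xi)^{\mu_1}},\qquad |\beta-\eta|_v\leq\frac{C_0}{H(\eta)^{\mu_2}}
\end{equation}
such that
\begin{equation}\label{eq:large}
H(\xi),\,H(\eta)\geq C_1=\bigl(2C_0H(\alpha)H(\beta)\bigr)^c.
\end{equation}
In the next three theorems, $c$ is a positive number that depends \emph{only on $d$ and the exponents}, and is computable (for this purpose the exponents are taken to be rational). Put
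$$
\kappa_3=\tfrac52,\quad\kappa_4=3,\quad\kappa_5=\tfrac{10}3,\quad\kappa_6=\kappa_7=4,\qquad\kappa_d=\tfrac d2\quad\text{for }d\geq8.
$$

\begin{thm}\label{thm:mobius}
Let $d\geq3$ and $\mu_1=\mu_2=\mu>\kappa_d$. There exists $c$ such that, whenever (\ref{eq:approx}) and (\ref{eq:large}) hold, some $M\in\PGL_2(k)$ satisfies
$$
\beta=M(\alpha)\quad\text{and}\quad\eta=M(\xi).
$$
\end{thm}

Since $\kappa_d\leq d/2+1$, the case $k=\Q$ contains both of Mosunov's theorems. His $p$-adic hypothesis concerns $|y\alpha-x|_p$ for coprime $x,y$, but if this quantity is less than one, then $|\alpha-x/y|_p\leq\max\{1,|\alpha|_p\}\,|y\alpha-x|_p$.

For smaller exponents the graph of $M$ has to be replaced by a curve of higher degree.

\begin{thm}\label{thm:curve}
Let $d\geq3$, and let $\mu_1,\mu_2>0$ satisfy $\mu_1\mu_2>2d$. There exists $c$ such that, whenever (\ref{eq:approx}) and (\ref{eq:large}) hold, there is an absolutely irreducible $R\in k[X,Y]$ with $H(R)\leq C_1$,
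$$
R(\alpha,\beta)=R(\xi,\eta)=0,
$$
and
$$
1\leq\deg_YR\leq\frac d{\mu_1}\left\lfloor\frac{\mu_1(\mu_2-2)}{\mu_1\mu_2-2d}\right\rfloor,\qquad
1\leq\deg_XR\leq\frac d{\mu_2}\left\lfloor\frac{\mu_2(\mu_1-2)}{\mu_1\mu_2-2d}\right\rfloor.
$$
\end{thm}

If $\mu_1=\mu_2=\mu\geq2\sqrt d$, then both degrees are at most $d/\mu$. For $\alpha=\beta$ we can say more.

\begin{thm}\label{thm:one}
Let $d\geq3$, $\alpha=\beta$ and $\mu_1=\mu_2=\mu\geq\frac12+\sqrt{2d+\frac14}$. There exists $c$ such that (\ref{eq:approx}) and (\ref{eq:large}) imply $\xi=\eta$.
\end{thm}

Over $\Q$, effective bounds for all approximations but one were given by Davenport \cite{davenport} for $\mu>d/2+O(1)$, and by Schinzel \cite{schinzel}, who used Gelfond's theorem, for $\mu>\frac32\sqrt{2d}$.

For a \emph{fixed} field $k$, Roth's theorem shows that approximations of sufficiently large height do not exist. An effective $abc$ inequality makes this effective \cite{frankenhuijsen}; see \cite[Section 1.2]{chudnovsky} for recent developments concerning such inequalities. Results of this kind depend on $k$, and they do not give the theorems above. Indeed, when $k$ varies, approximations of arbitrarily large height do exist, and they show that our exponents are optimal.

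\begin{thm}\label{thm:sharp}
Let $d\geq3$. In each of the following statements $\alpha$, $\beta$ and $C_0$ are fixed, while $k$ and $v$ vary subject to $[k(\alpha,\beta):k]\leq d$.
\begin{enumerate}[(a)]
\item Let $0<\mu_1,\mu_2<d$ and $\mu_1\mu_2<2d$. For $\alpha=\beta=2^{1/d}$ and $C_0=1$, there are solutions of (\ref{eq:approx}) for which $h(\xi)$ and $h(\eta)/h(\xi)$ are both arbitrarily large.
\item Let $d=2n^2$ and $\mu_1=\mu_2=\sqrt{2d}$. For suitable $\alpha,\beta,C_0$ and every $C$, there are solutions of (\ref{eq:approx}) of arbitrarily large height, with $H(\xi)\asymp H(\eta)$, at which no nonzero polynomial over $k$ of degree and height at most $C$ vanishes.
\item Let $n\geq2$, $d>2n(n-1)$ and $\mu_1=\mu_2=d/n$. For suitable $\alpha,\beta,C_0$, there are solutions of (\ref{eq:approx}) of arbitrarily large height, with $H(\xi)\asymp H(\eta)$, although no nonzero polynomial over $k$ of degree less than $n$ in each variable vanishes at $(\alpha,\beta)$.
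\end{enumerate}
\end{thm}

By (a) and Lemma \ref{lem:roots} below, the number $2d$ in Theorem \ref{thm:curve} cannot be lowered for any $d$, whatever bound is allowed for the degree of $R$, and Theorem \ref{thm:one} fails for $\mu<\sqrt{2d}$. By (b), for $d=2n^2$ there is no gap at all when $\mu=\sqrt{2d}$. By (c), for every $d\geq 8$ Theorem \ref{thm:mobius} fails at $\mu=\kappa_d$, even if a gap is allowed as an alternative, and the degree bound $\lfloor d/\mu\rfloor$ is attained for $2\sqrt d\leq\mu\leq d/2$. We do not determine the best exponent in Theorem \ref{thm:mobius} for $d\leq7$, the exact exponent in Theorem \ref{thm:one}, or the best degree bound for $\sqrt{2d}<\mu<2\sqrt d$.

Our application concerns the Thue inequality
\begin{equation}\label{eq:thue}
0<|F(x,y)|\leq m,
\end{equation}
where $F\in\Z[x,y]$ is an irreducible form of degree $d\geq3$. Let $\|F\|$ be the largest absolute value of its coefficients, and let $G_F$ be the group of elements of $\PGL_2(\Q)$ that permute the roots of $F(x,1)$.

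\begin{thm}\label{thm:thue}
Suppose that a root of $F(x,1)$ generates a Galois extension of $\Q$, and let $\kappa_d<\mu<d$. There is a computable $c'$, depending only on $d$ and $\mu$, such that the fractions $x/y$ given by coprime solutions of (\ref{eq:thue}) with
$$
\max\{|x|,|y|\}\geq\max\bigl\{m^{1/(d-\mu)},\ (2\|F\|)^{c'}\bigr\}
$$
lie in a single orbit of $G_F$. Up to sign, there are at most $\#G_F\leq12$ such solutions.
\end{thm}

The corresponding bound in \cite[Theorem 1.3]{mosunov}, evaluated there at $\mu=(3d+2)/4$, is $1536$ in general and $72$ for $d\geq10^{14}$.

Our proofs draw on several earlier ideas. The auxiliary polynomial is that of Dyson and Gelfond. The plan of confining good approximations to a base locus and then working on that locus appears in McKinnon and Roth \cite{mckinnon-roth}. Lemma \ref{lem:runge} is an argument of Runge's type; compare \cite{bombieri-weil,habegger}. Lemmas \ref{lem:disc} and \ref{lem:ample} are forms of Dyson's lemma, in the spirit of Viola \cite{viola} and of Esnault and Viehweg \cite{esnault-viehweg}.

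Section \ref{sec:aux} collects auxiliary results. In Section \ref{sec:curve} we construct a curve of bounded degree through $(\alpha,\beta)$ and $(\xi,\eta)$. In Section \ref{sec:newton} we show that a rational point so close to $(\alpha,\beta)$ forces one edge of the Newton polygon of the curve to be long, while the discriminant forces it to be short. Theorems \ref{thm:mobius}--\ref{thm:one} are deduced in Section \ref{sec:proofs}. Theorems \ref{thm:sharp} and \ref{thm:thue} are proved in Sections \ref{sec:sharp} and \ref{sec:thue}.

\section{Auxiliary Results}\label{sec:aux}

Until the end of Section \ref{sec:proofs} we assume (\ref{eq:approx}), (\ref{eq:large}) and $\mu_1\mu_2>2d$. Put
$$
K=k(\alpha,\beta),\quad d_0=[K:k],\quad\Lambda=\log\bigl(2C_0H(\alpha)H(\beta)\bigr),\quad h_1=h(\xi),\quad h_2=h(\eta).
$$
Thus $\Lambda\geq\log2$ and $h_1,h_2\geq c\Lambda$. Implied constants are computable and depend only on $d,\mu_1,\mu_2$, and a quantity is \emph{bounded} if it is $O(1)$. The number $c$ is chosen last, and is large in terms of these constants. In particular, $\xi$ is not a conjugate of $\alpha$ and $\eta$ is not a conjugate of $\beta$.

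Since $\rho_v\leq1$, the function $|\ |_v$ satisfies the triangle inequality. Liouville's inequality \cite[Section 1.5]{bombieri-gubler} states that
\begin{equation}\label{eq:liouville}
\bigl|\log|\gamma|_v\bigr|\leq[k(\gamma):k]\,h(\gamma)\qquad(\gamma\in\Qb,\ \gamma\neq0).
\end{equation}
Call $\gamma\in K$ \emph{small} if $h(\gamma)=O(\Lambda)$. A bounded number of field operations on small numbers produces a small number, and $\log|\gamma|_v=O(\Lambda)$ for every small $\gamma\neq0$.

For nonzero $G\in\Qb[X,Y]$ we write $\deg G=\deg_XG+\deg_YG$. Take a number field containing the coefficients of $G$. At an Archimedean place $w$, let $L_w(G)$ be the sum of the absolute values of the coefficients, and let $M_w(G)$ be the Mahler measure. At a non-Archimedean place, let both be the largest absolute value of a coefficient. Define
$$
\ell(G)=\sum_w\rho_w\log L_w(G),\quad m(G)=\sum_w\rho_w\log M_w(G),\quad s(G)=m(G)+\Lambda\deg G.
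$$
These do not depend on the field, and are invariant under scaling and conjugation. We have $h(G)\leq\ell(G)$, and by \cite[Section 1.6]{bombieri-gubler},
$$
m(G_1G_2)=m(G_1)+m(G_2),\qquad0\leq m(G)\leq\ell(G)\leq m(G)+\deg G\cdot\log2\leq s(G).
$$
For a polynomial in one variable, $m(G)$ is the sum of the heights $h$ of its roots, counted with multiplicity.

\begin{lem}\label{lem:roots}
\begin{enumerate}[(i)]
\item If $G(x,Y)$ is not the zero polynomial, then the sum of the heights $h$ of its roots is at most $h(x)\deg_XG+\ell(G)$.
\item If $G_1,G_2$ are coprime and $s(G_1),s(G_2)=O(\Lambda)$, then they do not both vanish at $(\xi,\eta)$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) follows from $\ell(G(x,Y))\leq h(x)\deg_XG+\ell(G)$. In (ii) the degrees are bounded, and we may assume that one of the polynomials involves $Y$. Their resultant with respect to $Y$ is a nonzero polynomial $W(X)$ with $\ell(W)=O(\Lambda)$. A common zero at $(\xi,\eta)$ would give $W(\xi)=0$, so $h_1=O(\Lambda)$. This is false for large $c$.
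\end{proof}

\begin{lem}\label{lem:siegel}
Consider $M$ linear forms in $N>M$ variables.
\begin{enumerate}[(i)]
\item If the forms have algebraic coefficients and logarithmic projective heights at most $B$, then they have a nonzero common zero $x\in\Qb^N$ with
$$
h(x)\leq\frac M{N-M}(B+\log N)+N.
$$
\item If the coefficients are small, $N$ is bounded and $N>d_0M$, then the forms have a common zero in $k^N$ with small coordinates, one of which equals $1$.
\end{enumerate}
\end{lem}

\begin{proof}
By the absolute Siegel lemma of Roy and Thunder \cite{roy-thunder}, an $n$-dimensional subspace $V\subseteq\Qb^N$ has a basis with $\sum h(x_i)\leq h(V)+n^2$, where $h(V)$ is the Euclidean logarithmic height of $V$. For the space of common zeros we have $N-M\leq n\leq N$, and $h(V)\leq M(B+\log N)$ by duality and Hadamard's inequality. This proves (i).

For (ii), choose a basis of $K$ over $k$ among the monomials $\alpha^i\beta^j$ with $i,j<d$. Multiply each form by each basis element and take the trace to $k$. We obtain $d_0M$ forms over $k$ with small coefficients and the same common zeros in $k^N$. Now apply Cramer's rule.
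\end{proof}

Let $(\alpha_l,\beta_l)$, for $1\leq l\leq d_0$, be the conjugates of $(\alpha,\beta)$ over $k$. Write $D_{i,j}=\frac1{i!j!}\frac{\partial^{i+j}}{\partial X^i\partial Y^j}$, and for $G\neq0$ put
\begin{align*}
\delta(G)&=h_1\deg_XG+h_2\deg_YG,\\
\omega(G)&=\frac1{d_0}\sum_{l=1}^{d_0}\min\{i\mu_1h_1+j\mu_2h_2\colon D_{i,j}G(\alpha_l,\beta_l)\neq0\}.
\end{align*}
Each of $\delta$, $\omega$ and $s$ is additive on products and invariant under conjugation over $k$.

\begin{lem}\label{lem:liouville}
Let $G\in\Qb[X,Y]$ and $G(\xi,\eta)\neq0$. Then $\omega(G)\leq\delta(G)+O(s(G))$. If $G\in k[X,Y]$, then also
\begin{equation}\label{eq:product}
\log|G(\xi,\eta)|_v\geq\rho_v\log L_v(G)-\ell(G)-\delta(G).
\end{equation}
\end{lem}

\begin{proof}
Let $G\in k[X,Y]$. Inequality (\ref{eq:product}) follows from the product formula and the trivial upper bounds at the places other than $v$. All the minima in the definition of $\omega(G)$ are equal, so Taylor's formula at $(\alpha,\beta)$, with (\ref{eq:approx}) and (\ref{eq:liouville}), gives
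$$
\log|G(\xi,\eta)|_v\leq\rho_v\log L_v(G)-\omega(G)+O(\Lambda\deg G).
$$
Hence $\omega(G)\leq\delta(G)+O(s(G))$. For general $G$, apply this inequality to the product of the conjugates of $G$ over $k$. That product does not vanish at the $k$-rational point $(\xi,\eta)$. Dividing by the number of conjugates gives the result.
\end{proof}

\section{A Curve Through Both Points}\label{sec:curve}

\begin{prop}\label{prop:curve}
There is an absolutely irreducible $R\in k[X,Y]$, of positive degree in each variable, such that $R(\alpha,\beta)=R(\xi,\eta)=0$ and $s(R)=O(\Lambda)$. In particular, $\deg R$, $h_1/h_2$ and $h_2/h_1$ are bounded.
\end{prop}

\begin{proof}
By symmetry we may assume that $h_1\leq h_2$. Fix $t>2$ with $dt^2<2\mu_1\mu_2$. Then fix a positive integer $n$, depending only on $d,\mu_1,\mu_2$, such that
$$
2+\frac1n<t\quad\text{and}\quad\vartheta=\frac d{2\mu_1\mu_2}\Bigl(t+\frac{\mu_1+\mu_2}n\Bigr)^2<1.
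$$
Put $r=\lfloor nh_2/h_1\rfloor\geq n$. We seek a nonzero $P\in\Qb[X,Y]$ with $\deg_XP\leq r$ and $\deg_YP\leq n$ such that
$$
D_{i,j}P(\alpha_l,\beta_l)=0\quad\text{for all $l$ and all $i,j\geq0$ with}\quad\frac{i\mu_1}r+\frac{j\mu_2}n<t.
$$
Comparing lattice points with the area of a triangle, we see that there are at most $\vartheta rn$ equations. Each has logarithmic height at most $(r+n)\Lambda$, and there are $(r+1)(n+1)$ unknowns. Lemma \ref{lem:siegel}(i) gives a solution with $s(P)=O(r\Lambda)$.

Since $rh_1\leq nh_2<(r+1)h_1$, we have $\omega(P)\geq trh_1$ and $\delta(P)\leq(2+1/n)rh_1$. So for some $\varepsilon>0$, depending only on $d,\mu_1,\mu_2$, the inequality
\begin{equation}\label{eq:excess}
\omega(G)\geq\delta(G)+\varepsilon\frac{h_1}\Lambda s(G)
\end{equation}
holds for $G=P$. Both sides are additive, so it also holds for some irreducible factor $G=R$ of $P$ in $\Qb[X,Y]$. As $h_1/\Lambda\geq c$, Lemma \ref{lem:liouville} forces $R(\xi,\eta)=0$. Moreover $\omega(R)>0$, whereas $\omega(X-\xi)=\omega(Y-\eta)=0$. Hence $R$ has positive degree in each variable.

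Let $b=\deg_XR\leq r$, and let $\nu\geq1$ be the multiplicity of $\xi$ as a root of the nonzero polynomial $R(X,\eta)$. Then $G=D_{\nu,0}R$ does not vanish at $(\xi,\eta)$, and
$$
\omega(G)\geq\omega(R)-\nu\mu_1h_1,\qquad\delta(G)\leq\delta(R),\qquad s(G)\leq3s(R).
$$
Lemma \ref{lem:liouville} and (\ref{eq:excess}) give
\begin{equation}\label{eq:nu}
\varepsilon\frac{h_1}\Lambda s(R)\leq\nu\mu_1h_1+O(s(R)).
\end{equation}

To bound $\nu$, let $W(Y)\neq0$ be the resultant of $R$ and $\partial R/\partial X$ with respect to $X$. At $Y=\eta$ both polynomials are divisible by $(X-\xi)^{\nu-1}$, so their Sylvester matrix has corank at least $\nu-1$. Thus $(Y-\eta)^{\nu-1}$ divides $W$. The matrix has $2b-1$ rows, and estimating its determinant row by row at each place yields $m(W)\leq2b(\log b+\ell(R))\leq4bs(R)$. Therefore
$$
(\nu-1)h_2\leq4rs(R)\leq4n\frac{h_2}{h_1}s(R),
$$
so that $\nu h_1\leq h_1+4ns(R)$. We insert this in (\ref{eq:nu}). For large $c$ the terms $O(s(R))$ are at most half of the left-hand side, and we obtain $s(R)\leq2\mu_1\Lambda/\varepsilon$.

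Scale $R$ so that one coefficient equals $1$. Every conjugate of $R$ over $k$ vanishes at $(\xi,\eta)$, so by Lemma \ref{lem:roots}(ii) it equals $R$. Hence $R\in k[X,Y]$, and now $\omega(R)>0$ implies $R(\alpha,\beta)=0$. Finally, $\deg R\leq s(R)/\Lambda$, and Lemma \ref{lem:roots}(i) bounds $h_2/h_1$.
\end{proof}

\section{The Newton Polygon of the Curve}\label{sec:newton}

Let $R$ be as in Proposition \ref{prop:curve}, with one coefficient equal to $1$, and put
$$
a=\deg_YR,\qquad b=\deg_XR,\qquad R(\alpha+T,\beta+S)=\sum\gamma_{ij}T^iS^j.
$$
The coefficients $\gamma_{ij}$ are small. Put $\lambda_1=-\log|\xi-\alpha|_v$ and $\lambda_2=-\log|\eta-\beta|_v$. By (\ref{eq:approx}), we have $\lambda_i\geq\mu_ih_i-\Lambda$.

\begin{lem}\label{lem:edge}
There are bounded coprime positive integers $e,f$ such that
$$
\lambda_1=e\lambda,\qquad\lambda_2=f\lambda+O(\Lambda)
$$
for some real $\lambda$, and such that the minimum of $ie+jf$ over the pairs with $\gamma_{ij}\neq0$ is attained at least twice.
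\end{lem}

\begin{proof}
Among the pairs with $\gamma_{ij}\neq0$, choose $(i,j)$ minimizing $i\lambda_1+j\lambda_2$. Since $R(\xi,\eta)=0$, the triangle inequality and (\ref{eq:liouville}) give another such pair $(i',j')$ with
$$
(i'-i)\lambda_1+(j'-j)\lambda_2=O(\Lambda).
$$
Both $\lambda_1/\Lambda$ and $\lambda_2/\Lambda$ are large, so $i'-i$ and $j'-j$ are nonzero and have opposite signs. Write $(i'-i,j'-j)$ as a multiple of $(f,-e)$, with $e,f$ positive and coprime, and put $\lambda=\lambda_1/e$. Then $\lambda_2=f\lambda+O(\Lambda)$. Since $\lambda/\Lambda$ is large, $(i,j)$ also minimizes $ie+jf$, and $(i',j')$ gives the same value.
\end{proof}

The minimizing pairs lie on an edge of the Newton polygon. Its endpoints differ by $g(f,-e)$ for an integer $g\geq1$. We put
$$
A=ge,\qquad B=gf,
$$
so that $A\leq a$ and $B\leq b$. The minimum in Lemma \ref{lem:edge} is at least $gef$, whence
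\begin{equation}\label{eq:mult}
i+j\geq\min\{A,B\}\quad\text{whenever }\gamma_{ij}\neq0.
\end{equation}

\begin{lem}\label{lem:runge}
We have $\mu_1a\leq d_0A$ and $\mu_2b\leq d_0B$.
\end{lem}

\begin{proof}
Choose bounded integers $i_0,j_0$ with $i_0e+j_0f=1$, and put $U=T^{i_0}S^{j_0}$ and $Z=S^eT^{-f}$. Then $T=U^eZ^{-j_0}$ and $S=U^fZ^{i_0}$, so polynomials in $X=\alpha+T$ and $Y=\beta+S$ belong to the ring $\mathcal O=K[U,Z,Z^{-1}]$. Up to a monomial factor, $R$ equals
$$
R^*=\varphi(Z)+U\psi,\qquad\psi\in\mathcal O,
$$
where $\varphi\in K[Z]$ has degree $g$ and $\varphi(0)\neq0$. At the point $(X,Y)=(\xi,\eta)$ we have
\begin{equation}\label{eq:UZ}
R^*=0,\qquad\log|U|_v=-\lambda+O(\Lambda),\qquad\log|Z|_v=O(\Lambda).
\end{equation}

Let $q$ be a positive integer, to be fixed in terms of $d,\mu_1,\mu_2$. For the moment, the words ``bounded'' and ``small'' allow dependence on $q$. Division by $\varphi$ in $K[Z,Z^{-1}]$ shows that every element of $\mathcal O$ is congruent, modulo $R^*$ and $U$, to a polynomial in $Z$ of degree less than $g$. Repeating this $aq$ times, we obtain for $0\leq i\leq d_0gq$ and $0\leq j<a$ identities
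$$
X^iY^j=Q_{ij}R^*+\sum_{n=0}^{aq-1}\sum_{l=0}^{g-1}c_{ijnl}U^nZ^l+U^{aq}W_{ij},\qquad Q_{ij},W_{ij}\in\mathcal O.
$$
Only a bounded number of field operations is involved. So the $c_{ijnl}$ are small, and the $W_{ij}$ have bounded exponents and small coefficients.

There are $a(d_0gq+1)$ pairs $(i,j)$ and $aqg$ pairs $(n,l)$. By Lemma \ref{lem:siegel}(ii), there is a polynomial $G=\sum x_{ij}X^iY^j\in k[X,Y]$ with small coefficients, one of them equal to $1$, such that $\sum_{i,j}x_{ij}c_{ijnl}=0$ for all $n,l$. By (\ref{eq:UZ}),
$$
\log|G(\xi,\eta)|_v\leq-aq\lambda+O_q(\Lambda).
$$
Since $\deg_YG<a$, the polynomials $G$ and $R$ are coprime. Hence $G(\xi,\eta)\neq0$ by Lemma \ref{lem:roots}(ii), and (\ref{eq:product}) gives
$$
aq\lambda\leq d_0gqh_1+ah_2+O_q(\Lambda).
$$
Multiply by $e/(qh_1)$, and recall that $e\lambda\geq\mu_1h_1-\Lambda$ and $h_2/h_1=O(1)$. We find that
$$
\mu_1a\leq d_0A+O(1/q)+O_q(1/c).
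$$
The positive integers $a$ and $d_0A$ are bounded, so $\mu_1a-d_0A$ belongs to a finite set that depends only on $d,\mu_1,\mu_2$. Choose first $q$ and then $c$ so large that the error terms add up to less than every positive element of this set. Then $\mu_1a\leq d_0A$.

The second inequality is proved in the same way, using the monomials $X^iY^j$ with $i<b$ and $j\leq d_0gq$, with $bq$ divisions, and the bound $f\lambda\geq\mu_2h_2-O(\Lambda)$.
\end{proof}

\begin{lem}\label{lem:disc}
We have $d_0B(A-1)\leq2b(a-1)$ and $d_0A(B-1)\leq2a(b-1)$.
\end{lem}

\begin{proof}
By symmetry it suffices to prove the first inequality, and we may assume that $a\geq2$. The discriminant $\Delta(X)$ of $R$ with respect to $Y$ is nonzero and has degree at most $2b(a-1)$. Let $\alpha'$ be a conjugate of $\alpha$ over $k$. Over the field of Puiseux series in $T$, write
$$
R(\alpha'+T,Y)=p_0\prod_{i=1}^a(p_iY-q_i),\qquad\min\{\ord p_i,\ord q_i\}=0.
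$$
By Gauss's lemma, $\ord p_0\geq0$. Up to sign,
$$
\Delta(\alpha'+T)=p_0^{2a-2}\prod_{i\neq j}(p_iq_j-p_jq_i),
$$
and all factors have non-negative order.

The Newton polygon of $R$ is the same at all the points $(\alpha_l,\beta_l)$. So for each $l$ with $\alpha_l=\alpha'$, exactly $A$ of the roots $y_i=q_i/p_i$ satisfy $\ord(y_i-\beta_l)=f/e=B/A$. The $A(A-1)$ ordered pairs of these roots contribute at least $B(A-1)$ to the order of $\Delta$ at $\alpha'$. Different values of $l$ give disjoint sets of roots. Summing over $l$ and $\alpha'$, we obtain $d_0B(A-1)\leq\deg\Delta$.
\end{proof}

\section{Proofs of the Generalized Gap Principles}\label{sec:proofs}

Lemmas \ref{lem:runge} and \ref{lem:disc} imply that
\begin{equation}\label{eq:key}
\mu_1a\leq dA,\qquad\mu_2(A-1)\leq2(a-1).
\end{equation}
The same inequalities hold with $(\mu_1,a,A)$ and $(\mu_2,b,B)$ interchanged.

\begin{proof}[Proof of Theorem \ref{thm:curve}]
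Take $R$ from Proposition \ref{prop:curve}. Then $h(R)\leq s(R)\leq c\Lambda$ for large $c$. By (\ref{eq:key}), we have $\mu_2(A-1)\leq2dA/\mu_1-2$, that is,
$$
A(\mu_1\mu_2-2d)\leq\mu_1(\mu_2-2).
$$
Since $A$ is an integer and $a\leq dA/\mu_1$, the bound for $\deg_YR$ follows. The bound for $\deg_XR$ is symmetric.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mobius}]
Put $n=4$ if $d=3$, $n=2$ if $d\in\{4,5\}$, and $n=1$ if $d\geq6$. Then
$$
\kappa_d=\max\Bigl\{\frac{dn}{n+1},\ \frac{2(n+1)}n\Bigr\}.
$$
The product of these two numbers is $2d$, so $\mu^2>2d$ and (\ref{eq:key}) applies. Its first inequality gives $na<(n+1)A$. As both sides are integers, $n(a-1)\leq(n+1)(A-1)$. The second inequality now gives
$$
\mu(A-1)\leq\frac{2(n+1)}n(A-1).
$$
Hence $A=1$, and so $a=1$. Likewise $b=1$. An irreducible polynomial over $k$ of degree one in each variable defines the graph of an element $M\in\PGL_2(k)$. This graph contains $(\alpha,\beta)$ and $(\xi,\eta)$.
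\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:one}]
The hypothesis says that $\mu-2d/\mu\geq1$. Suppose that $\xi\neq\eta$. Then $R$ is not proportional to $X-Y$, so $R(X,X)$ is a nonzero polynomial of degree at most $a+b$. By symmetry we may assume that $A\leq B$. By (\ref{eq:mult}), $R(X,X)$ vanishes to order at least $A$ at each of the $d_0$ conjugates of $\alpha$. Thus $d_0A\leq a+b$, and Lemma \ref{lem:disc} gives
$$
d_0AB-2ab\leq d_0A-2a\leq b-a.
$$
On the other hand, Lemma \ref{lem:runge} gives
$$
d_0AB-2ab\geq b(\mu A-2a)\geq bA(\mu-2d/\mu)\geq b,
$$
a contradiction.
\end{proof}

\section{Optimality of the Exponents}\label{sec:sharp}

In this section we prove Theorem \ref{thm:sharp}. Implied constants may now depend on all the data except the parameters $N$ and $N'$.

Let $\gamma=2^{1/d}$, which is a uniformizer of $\Q_2(\gamma)$. For a large integer $N$, the binomial series defines
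$$
\theta=\gamma(1+2^{N-1})^{1/d}\in\Q_2(\gamma).
$$
This is a root of the Eisenstein polynomial $X^d-2-2^N$. Hence $\Q(\theta)$ has degree $d$, its completion is $\Q_2(\gamma)$, and
\begin{equation}\label{eq:theta}
-\log|\theta-\gamma|=N\log2+O(1)=d\,h(\theta)+O(1).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(c)]
Take $k=\Q(\theta)$, so that $\rho_v=1$. For large $N$, (\ref{eq:liouville}) and (\ref{eq:theta}) show that $[k(\gamma):k]=d$. Put
$$
\alpha=\gamma^n+\gamma,\quad\beta=\gamma^n-\gamma,\quad\xi=\theta^n+\theta,\quad\eta=\theta^n-\theta.
$$
Then $H(\xi)\asymp H(\eta)\asymp H(\theta)^n$, so (\ref{eq:approx}) holds with exponents $d/n$ and a fixed $C_0$. Suppose that $G\in k[X,Y]$ has degree less than $n$ in each variable and vanishes at $(\alpha,\beta)$. The polynomial $G(Z^n+Z,Z^n-Z)$ has degree at most $2n(n-1)<d$ and vanishes at $\gamma$, so it is zero. Hence $G$ is divisible by $((X-Y)/2)^n-(X+Y)/2$, and therefore $G=0$.
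\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(b)]
Take a prime $p\equiv1\pmod{4n}$ and write $p=x_1^2+y_1^2$. Choose $\iota\in\Z_p$ with $\iota^2=-1$ such that $\pi=x_1+y_1\iota$ is a uniformizer. Define integers $x_N,y_N$ by $\pi^N=x_N+y_N\iota$. Since $x_N-y_N\iota$ is a unit and $x_N^2+y_N^2=p^N$, these integers are coprime and prime to $p$. Thus $t_N=-x_N/y_N$ satisfies
$$
|t_N-\iota|=p^{-N},\qquad H(t_N)\asymp p^{N/2}.
$$

Choose $u\in\Z$ such that $u+\iota$ is a primitive root modulo $p$, and put $\alpha=\pi^{1/n}$ and $\beta=(u+\iota)^{1/n}$. Then $[\Q(\alpha,\beta):\Q]\leq2n^2$. Over $\Q_p$, the number $\alpha$ generates a totally ramified extension of degree $n$, and $\beta$ an unramified extension of degree $n$. For large $N,N'$, use the binomial series to define
$$
\xi_N=\alpha\Bigl(\frac{x_1+y_1t_N}\pi\Bigr)^{1/n},\qquad\eta_{N'}=\beta\Bigl(\frac{u+t_{N'}}{u+\iota}\Bigr)^{1/n}.
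$$
Their $n$-th powers are rational, so $k=\Q(\xi_N,\eta_{N'})$ has degree at most $n^2$. Its completion $\Q_p(\alpha,\beta)$ has degree $n^2$, so $\rho_v=1$. We have $|\xi_N-\alpha|\asymp p^{-N}$ and $H(\xi_N)\asymp p^{N/(2n)}$, and similarly for $\eta_{N'}$. Thus (\ref{eq:approx}) holds with exponents $2n=\sqrt{2d}$ and a fixed $C_0$.

By Northcott's theorem there are, up to scalars, only finitely many polynomials of degree and height at most $C$ over fields of degree at most $n^2$. Let $\Phi$ be their product. For large $N$ the polynomial $\Phi(\xi_N,Y)$ is nonzero. Hence $\Phi(\xi_N,\eta_{N'})\neq0$ for some $N'$ with $N\leq N'\leq N+\deg_Y\Phi$, and for this $N'$ we have $H(\eta_{N'})\asymp H(\xi_N)$.
\end{proof}

For part (a) we need curves with a prescribed edge.

\begin{lem}\label{lem:ample}
Let $a,b,A$ be positive integers with $A<a$, $A<b$ and $dA^2<2ab$. For every sufficiently large integer $f$, there exist $q\geq1$ and $R\in\Q[X,Y]$ such that $\deg_XR\leq qbf$, $\deg_YR\leq qa$, and
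$$
R(\gamma+T,\gamma+S)=S^{qA}-\gamma T^{qAf}+\bigl(\text{terms in $T^iS^j$ with $i+fj>qAf$}\bigr).
$$
\end{lem}

\begin{proof}
Let $\gamma_1,\ldots,\gamma_d$ be the conjugates of $\gamma$. Let $\mathcal I$ be the ideal sheaf on $\PP^1\times\PP^1$ that is cosupported at the points $(\gamma_l,\gamma_l)$ and is generated there by $(X-\gamma_l)^f$ and $Y-\gamma_l$. It is defined over $\Q$. Let $V$ be the blow-up along $\mathcal I$, with exceptional Cartier divisor $E$, and let $\mathcal L$ be the pull-back of $\mathcal O(bf,a)$ twisted by $-AE$.

We claim that $\mathcal L$ is ample, and we check the Nakai-Moishezon criterion \cite[Theorem 1.2.23]{lazarsfeld}. We have $\mathcal L^2=(2ab-dA^2)f>0$, and $\mathcal L$ has degree $A$ on each exceptional line. Consider an irreducible curve $G=0$ of degree $b'$ in $X$ and $a'$ in $Y$. Let $o_l$ be the order of $G$ at $(\gamma_l,\gamma_l)$ when $X-\gamma_l$ has weight $1$ and $Y-\gamma_l$ has weight $f$. The degree of $\mathcal L$ on the strict transform is
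\begin{equation}\label{eq:degree}
ab'+bfa'-A\sum_lo_l.
\end{equation}
For a fibre of one of the projections, this is at least $a-A$ or $(b-A)f$, and so is positive.

Otherwise $a'b'\geq1$. The curves $G=0$ and $\partial G/\partial X=0$ meet at $(\gamma_l,\gamma_l)$ with multiplicity at least $o_l(o_l-1)/f$, as one sees by substituting $Y=\gamma_l+S^f$. B\'ezout's theorem gives $\sum o_l(o_l-1)\leq2fa'b'$. Hence $\sum o_l\leq d+\sqrt{2dfa'b'}$ by the Cauchy-Schwarz inequality, and (\ref{eq:degree}) is at least
$$
\bigl(2\sqrt{ab}-A\sqrt{2d}\bigr)\sqrt{fa'b'}-dA.
$$
This is positive for large $f$, uniformly in the curve. The claim follows.

For large $q$, the sections of $\mathcal L^q$ over $\Q$ are the polynomials of the required degrees that lie in $\mathcal I^{qA}$ \cite[Lemma 5.4.24]{lazarsfeld}. The reduced exceptional divisor is a projective line over $\Q(\gamma)$, with coordinates $(T^f:S)$. Restriction to this line sends such a polynomial to its part of weight $qAf$, which is a form of degree $qA$ in $T^f$ and $S$. By Serre's vanishing theorem the restriction map is surjective for large $q$.
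\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(a)]
Choose positive integers $a,b,A$ such that $\nu_1=dA/a$ and $\nu_2=dA/b$ satisfy $\mu_i<\nu_i<d$ and $\nu_1\nu_2<2d$. Lemma \ref{lem:ample} applies. Fix a large $f$ and the corresponding $R$. Replacing $(a,b,A)$ by $(qa,qb,qA)$, which does not change $\nu_1$ or $\nu_2$, we may assume that $q=1$.

Put $\tau=\theta-\gamma$. As $N\to\infty$, the polynomial
$$
\tau^{-Af}R(\theta,\gamma+\tau^fZ)\in\Q_2(\gamma)[Z]
$$
tends to $Z^A-\gamma$ coefficientwise. For large $N$ its Newton polygon shows that it has a root $z$ with $|z|=|\gamma|^{1/A}$. In particular, $[\Q_2(\gamma,z):\Q_2(\gamma)]\geq A$. Put
$$
\xi=\theta,\qquad\eta=\gamma+\tau^fz,\qquad k=\Q(\xi,\eta),\qquad a_1=[k:\Q(\theta)]\leq a.
$$
Then $k_v=\Q_2(\gamma,z)$, so $\rho_v\geq A/a_1\geq\nu_1/d$. The conjugates of $\eta$ over $\Q(\theta)$ are roots of $R(\theta,Y)$, so Lemma \ref{lem:roots}(i) gives $a_1h(\eta)\leq bfh(\xi)+O(1)$. By (\ref{eq:theta}),
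\begin{align*}
-\log|\xi-\gamma|_v&=\rho_vd\,h(\xi)+O(1)\geq\nu_1h(\xi)-O(1),\\
-\log|\eta-\gamma|_v&=\rho_vdf\,h(\xi)+O(1)\geq\nu_2h(\eta)-O(1).
\end{align*}
Moreover, (\ref{eq:liouville}) and the second line give $h(\eta)\geq(\nu_1/d)f\,h(\xi)-O(1)$. As $N\to\infty$ both heights tend to infinity, so (\ref{eq:approx}) eventually holds with $C_0=1$. Since $f$ can be taken arbitrarily large, so can $h(\eta)/h(\xi)$.
\end{proof}

\section{Large Solutions of Thue Inequalities}\label{sec:thue}

\begin{proof}[Proof of Theorem \ref{thm:thue}]
Put $\Lambda_0=\log(2\|F\|)$. Implied constants depend only on $d$ and $\mu$. The roots of $F(x,1)$ have absolute value at most $2\|F\|$ and logarithmic height $O(\Lambda_0)$. By (\ref{eq:liouville}), their mutual distances are at least $e^{-O(\Lambda_0)}$.

Let $(x,y)$ be a solution as in the theorem, and put $H=\max\{|x|,|y|\}$. Then $|F(x,y)|\leq H^{d-\mu}$. If $|x|>4\|F\|\,|y|$, then $|F(x,y)|\geq(H/2)^d$, which is impossible for large $c'$. Hence $|y|\geq H/(4\|F\|)$. Let $\alpha$ be a root nearest to $x/y$. Every other root $\alpha'$ satisfies $|\alpha'-x/y|\geq|\alpha'-\alpha|/2$. Factoring $F$, we find that
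$$
\Bigl|\alpha-\frac xy\Bigr|\leq e^{O(\Lambda_0)}\frac{|F(x,y)|}{H^d}\leq\frac{e^{O(\Lambda_0)}}{H^\mu}.
$$

Two such solutions therefore give approximations $\xi,\eta$ to roots $\alpha,\beta$, which satisfy (\ref{eq:approx}) with $k=\Q$ and $C_0=e^{O(\Lambda_0)}$. They satisfy (\ref{eq:large}) if $c'$ is large enough, and $[\Q(\alpha,\beta):\Q]=d$ by the Galois hypothesis. Theorem \ref{thm:mobius} yields $M\in\PGL_2(\Q)$ with $M(\alpha)=\beta$ and $M(\xi)=\eta$. Conjugating the first equation shows that $M\in G_F$.

The group $G_F$ acts faithfully on the $d\geq3$ roots, so it is finite. A finite subgroup of $\PGL_2(\R)$ is cyclic or dihedral, and an element of finite order in $\PGL_2(\Q)$ has order $1$, $2$, $3$, $4$ or $6$. Hence $\#G_F\leq12$.
\end{proof}

\end{document}
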